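\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zh}{\widehat{\Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dCM}{d_{\mathrm{CM}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ad}{Ad}
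\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\disc}{disc}

\title[A square-root law for adelic Galois images]{A square-root law for adelic Galois images of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be any open subgroup of $\GL(2,\Zh)$ of index $n$ with surjective determinant. We show that $H$ contains the adelic Galois image of an elliptic curve with complex multiplication (CM) over a number field of degree $O(n^{1/2+\eps})$, and that no smaller exponent is possible, even if curves without CM are allowed. The upper bound uses the recently announced zero-free half-plane for Dirichlet $L$-functions. Without it we obtain the exponent $9/16$. For groups with an arbitrary prescribed determinant, the best exponent for CM curves turns out to be $1/2$ or $2/3$, and we determine which. We deduce unconditionally that every modular curve of sufficiently large genus has sporadic CM points.
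\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a number field with absolute Galois group $G_F$, and let $E/F$ be an elliptic curve. A choice of basis for the adelic Tate module $T(E)=\varprojlim E[N]$ gives a representation
\[ \rho_E\colon G_F\to \GL(2,\Zh). \]
Mazur's ``Program B'' \cite{mazur} starts from an open subgroup $H\subseteq\GL(2,\Zh)$ and asks for the curves $E/F$ with $\rho_E(G_F)\subseteq H$. For $F=\Q$ see \cite{rszb} and \cite{zywina}. When the field varies, the first question is how large $F$ must be for one such curve to exist.

Let $F_H$ be the abelian extension of $\Q$ that corresponds to $\det H$ under the cyclotomic character. By the Weil pairing, $F$ must contain $F_H$. We write $d(H)$ for the least degree $[F:F_H]$ such that $\rho_E(G_F)\subseteq H$ for some $E/F$ and some basis of $T(E)$. We write $\dCM(H)$ for the same minimum taken over curves with complex multiplication over $\overline{\Q}$. We measure the size of $H$ by
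\[ n_H=[\SL(2,\Zh):H\cap\SL(2,\Zh)], \]
which is the index of $H$ when $\det H=\Zh^\times$. Base change of any curve over $\Q$ gives $d(H)\leq n_H$. In the other direction, there is an absolute constant $c>0$ such that the modular curve $X_H/F_H$ has only finitely many points of degree less than $cn_H$ (\cite{abramovich}, \cite{frey}). Thus a substantial improvement on the trivial bound has to come from sporadic points. Here a closed point is \emph{sporadic} if the curve has only finitely many closed points of the same or smaller degree.

The Galois image of a given CM curve is well understood. Bourdon and Clark \cite{bc1} bounded its index in a Cartan subgroup, Lozano-Robledo \cite{lr} classified the $\ell$-adic images over $\Q(j(E))$, and Campagna and Pengo \cite{cp} found the adelic index. Lozano-Robledo and York \cite{lry} have recently shown how to compute the adelic image itself for $E/\Q$ with $j(E)\neq 0,1728$. The passage from a group to a curve has been studied for particular families of groups. Clark, Cook, and Stankewicz \cite{ccs} bounded the least degree of a CM point on $X_1(p)$, and Bourdon and Clark \cite{bc2} computed the least degree on $X_1(M,N)$ for each CM order. Clark, Genao, Pollack, and Saia \cite{cgps} studied the least CM degree on $X_0(N)$, $X_1(N)$, and $X_1(M,N)$, and proved that all but finitely many curves in these three families have sporadic CM points. Their paper is the closest to ours. See also \cite{dn} for sporadic points on $X_0(N)$, and \cite{terao} for isolated points on general curves $X_H$. We know of no earlier power saving over the trivial bound that is valid for all $H$.

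Our aim is to find the best such saving. At one step we need a small imaginary quadratic field with prescribed behavior at finitely many primes, and the sharpest form of that step depends on the following statement.
\begin{enumerate}
\item[(Z)] \emph{There is a number $\sigma_0<1$ such that no Dirichlet $L$-function has a zero with real part greater than $\sigma_0$.}
\end{enumerate}
A proof of (Z), with $\sigma_0=7/8$, is given in the recent preprint \cite{qrh}. We have not verified that proof, so we indicate each use of (Z) and also state what we obtain without it. For modular curves over $\Q$, our main result is the following.

\begin{theorem}\label{thm-main}
Let $H$ range over the open subgroups of $\GL(2,\Zh)$ with $\det H=\Zh^\times$, let $n$ be the index of $H$, and let $\eps>0$. Then:
\begin{enumerate}
\item Unconditionally, $d(H)\leq\dCM(H)\ll_\eps n^{9/16+\eps}$.
\item Given \textup{(Z)}, we have $d(H)\leq\dCM(H)\ll_\eps n^{1/2+\eps}$.
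\item There are groups $H$ of arbitrarily large index with $d(H)\geq n^{1/2}/15$.
\end{enumerate}
\end{theorem}

Part (3) concerns all elliptic curves, with or without CM. Hence, given (Z),
\[ \limsup_{n\to\infty}\frac{\log d(H)}{\log n}=\frac12, \]
and CM curves always suffice to reach this exponent.

The hypothesis on the determinant cannot be dropped. For an open subgroup $U\subseteq\Zh^\times$ with projections $U_p\subseteq\Z_p^\times$, we put
\[ \theta(U)=\begin{cases} 2/3 & \text{if } U_p\subseteq(\Z_p^\times)^2 \text{ for some prime } p,\\ 1/2 & \text{otherwise.}\end{cases} \]
Thus $\theta(\det H)=2/3$ exactly when $F_H$ contains $\zeta_8$, or contains the quadratic subfield of $\Q(\zeta_p)$ for some odd prime $p$.

\begin{theorem}\label{thm-general}
Let $H$ be an open subgroup of $\GL(2,\Zh)$, let $\theta=\theta(\det H)$, and let $\eps>0$. Then, with implied constants independent of $H$:
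\begin{enumerate}
\item Unconditionally, $\dCM(H)\ll_\eps n_H^{(7\theta+1)/8+\eps}$.
\item Given \textup{(Z)}, we have $\dCM(H)\ll_\eps n_H^{\theta+\eps}$.
\end{enumerate}
Moreover, for every open $U\subseteq\Zh^\times$ there are groups $H$ with $\det H=U$ and $n_H$ arbitrarily large such that $\dCM(H)\gg_U n_H^{\theta(U)}$.
\end{theorem}

The next statement does not use (Z). It extends the theorem of \cite{cgps} on sporadic points from three families to all modular curves.

\begin{corollary}\label{cor-sporadic}
Let $\eps>0$. If the genus of $X_H$ is sufficiently large in terms of $\eps$, then $X_H/F_H$ has at least $n_H^{2-2\theta-\eps}$ sporadic CM points with pairwise distinct CM fields, where $\theta=\theta(\det H)$. In particular, the modular curves without a sporadic CM point have bounded genus.
\end{corollary}

Two examples show where the exponents come from.

\begin{example}\label{ex-1}
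Choose a surjection $\chi\colon\Zh^\times\to(\Z/401\Z)^\times\to\F_{101}^\times$, and let
\[ H=\left\{g\in\GL(2,\Zh): g\equiv\begin{pmatrix}\chi(\det g)&*\\0&*\end{pmatrix}\bmod 101\right\}. \]
The index of $H$ is $10200$, and $X_H$ is a twist of $X_1(101)$. Over $\Q(i)$, the mod-$101$ image of $y^2=x^3+x$ is diagonal in a suitable basis, so $\dCM(H)\leq 2\cdot100$. On the other hand, ramification at $401$ forces $d(H)\geq 25$, as we will see in Proposition \ref{prop-half}.
\end{example}

\begin{example}\label{ex-2}
The kernel of $\PGL(2,\Z/3^{2r}\Z)\to\PGL(2,\Z/3^r\Z)$ is abelian, so it can be matched with a quotient of the determinant at three auxiliary primes. This gives a group $H$ with $F_H=\Q(\sqrt{-3})$ and $n_H\asymp 3^{6r}$, for which $\dCM(H)\gg3^{4r}$. The details are in Proposition \ref{prop-twothirds}.
\end{example}

Our results are about the worst case over all $H$. We prove no lower bound for the degrees of non-CM points on $X_1(p)$ itself, and when $\theta=2/3$ we prove optimality only among CM curves. For $X_1(p)$, the unconditional bound of \cite{ccs} is a little stronger than Theorem \ref{thm-main}(1).

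The main step is to find a Cartan subgroup that lies in $H$ up to a small index. This index has two sources: the $p$-adic projections of $H$ may be small, and they may be entangled with one another. We control both at once by attaching a Lie lattice to each projection.

Section \ref{sec-notation} fixes notation and states the results that we quote. The lattices are constructed in Section \ref{sec-narrow}. In Section \ref{sec-local} we use them to choose a Cartan subgroup at one prime, and in Section \ref{sec-adelic} we bound the entanglement and assemble the local choices. Section \ref{sec-proof} produces the elliptic curves and proves the upper bounds and Corollary \ref{cor-sporadic}. The lower bounds are proved in Section \ref{sec-sharp}.

\section{Notation and previous results}\label{sec-notation}

Constants implied by $\ll$, $\gg$, and $\asymp$ are absolute, except for the parameters shown as subscripts. In particular, they do not depend on the prime $p$. We write $v$ for the valuation of $\Q_p$, and $|x|_p=p^{-v(x)}$. Scalars are identified with scalar matrices. For a closed subgroup $G\subseteq\GL(2,\Zh)$, we write $G'$ for the closure of its commutator subgroup. The order of a closed subgroup $G\subseteq\GL(2,\Z_p)$ is a supernatural number, and its prime-to-$p$ part is an integer that we denote by $|G|_{p'}$.

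\subsection{Cartan algebras and CM images}

\begin{definition}
A \emph{Cartan algebra} at $p$ is a ring $R=A\cap M_2(\Z_p)$, where $A\subseteq M_2(\Q_p)$ is an \'etale subalgebra of dimension $2$. We put $w(R)=|\disc R|_p^{-1/2}$.
\end{definition}

A Cartan algebra has the form $\Z_p[\xi]$ with $\xi$ non-scalar modulo $p$. Such a matrix has a cyclic vector, so $\Z_p^2$ is a free $R$-module of rank one. The adelic Cartan subgroups $\mathcal{C}_{\delta,\phi}$ of \cite{lry} are products of unit groups of Cartan algebras.

\begin{theorem}\label{thm-cm}
Let $\OO$ be an order in an imaginary quadratic field $K$, and let $\widehat{\OO}=\OO\otimes\Zh$.
\begin{enumerate}
\item There is an elliptic curve with CM by $\OO$ over the ring class field of $\OO$. This field has degree $2h(\OO)\ll_\eps|\disc\OO|^{1/2+\eps}$ over $\Q$.
\item If $E$ has CM by $\OO$ and is defined over a number field $F\supseteq K$, then $T(E)$ is free of rank one over $\widehat{\OO}$, and $\rho_E(G_F)$ is a subgroup of $\widehat{\OO}^\times$ of index at most $6[F:K]$.
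\end{enumerate}
\end{theorem}

The bound on the index is \cite[Corollary 1.5]{bc1}. The other assertions are classical.

\subsection{Group theory}

The following facts can be found in \cite[\S2]{serre72} and \cite[Ch.~IV, \S3.4]{serre68}.

\begin{lemma}\label{lem-groups}
Let $p\geq7$ be a prime.
\begin{enumerate}
\item We have $\SL(2,\Z_p)'=\SL(2,\Z_p)$. A closed subgroup of $\GL(2,\Z_p)$ whose reduction contains $\SL(2,\F_p)$ contains $\SL(2,\Z_p)$.
\item A subgroup of $\GL(2,\F_p)$ of order divisible by $p$ contains $\SL(2,\F_p)$ or lies in a Borel subgroup. A subgroup of $\PGL(2,\F_p)$ of order prime to $p$ is cyclic, dihedral, or of order at most $60$.
\item The simple group $\PSL(2,\F_p)$ is not a continuous quotient of any closed subgroup of $\prod_{\ell\neq p}\GL(2,\Z_\ell)$.
\end{enumerate}
\end{lemma}

\subsection{Character sums}

As in \cite{ccs} and \cite{cgps}, we use estimates for real characters to choose the CM field.

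\begin{lemma}\label{lem-coset}
Let $M$ be a positive, even, square-free integer. Let $\mathcal{A}$ be the set of positive integers in a fixed coset of the subgroup of squares of $(\Z/4M\Z)^\times$, and let $\eps,\eta>0$.
\begin{enumerate}
\item There is a constant $c_\eta$ such that, for $y\geq c_\eta M^{1/4+\eta}$, the number of $x\in\mathcal{A}$ with $x\leq y$ is $\gg_{\eps,\eta}yM^{-\eps}$.
\item Given \textup{(Z)}, there is an $x\in\mathcal{A}$ with $x\ll_\eps M^\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts are clear for bounded $M$, so we let $M$ be large. Let $M_0=M/2$, let $\omega$ be the number of prime factors of $M_0$, and fix $x_0\in\mathcal{A}$. Recall that $2^\omega\ll_\eps M^\eps$. The number in (1) is
\[ 2^{-\omega}\sum_{\chi}\chi(x_0)\sum_{\substack{x\leq y\\ x\equiv x_0\bmod 8}}\chi(x), \]
where $\chi$ runs over the real characters modulo $M_0$. For the principal character, the inner sum is $\varphi(M_0)y/(8M_0)+O(2^\omega)$. For any other $\chi$, it is $\chi(8)$ times a sum of $\chi$ over an interval of length at most $y$. Since $M_0$ is cube-free, Burgess' theorem \cite{burgess} bounds this sum by $O_{r,\eps}(y^{1-1/r}M^{(r+1)/(4r^2)+\eps})$, for every integer $r\geq1$. We take $r\geq1/\eta$, and the bound becomes $O_\eta(yM^{-\eta/(2r)})$. Hence the principal character dominates, which proves (1).

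For (2), we may assume $\sigma_0\geq1/2$. Let $\Lambda_{\mathrm{vM}}$ be the von Mangoldt function. For each character $\chi$ modulo $4M$, the explicit formula \cite[Ch.~19--20]{davenport} gives
\[ \sum_{x\leq y}\chi(x)\Lambda_{\mathrm{vM}}(x)=\mathbf{1}_{\chi=\chi_0}\,y+O_{\sigma_0}\bigl(y^{\sigma_0}\log^2(My)\bigr). \]
Averaging over the $2^{\omega+2}$ real characters shows that $\mathcal{A}$ contains a prime power $x\leq y$ as soon as $y^{1-\sigma_0}$ exceeds a large multiple of $2^\omega\log^2(My)$. This holds for some $y\ll_\eps M^\eps$.
\end{proof}

\section{Defining Narrow Subgroups}\label{sec-narrow}

Fix a prime $p$. In this section we replace certain subgroups of $\SL(2,\Z_p)$ by the lattices spanned by their traceless parts. This construction is due to Pink \cite{pink} for odd $p$, and Lombardo \cite{lombardo} adapted it to $p=2$. We need versions that lose only an absolute constant at every prime, and we prove them directly.

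Let $\fg$ be the space of traceless matrices in $M_2(\Q_p)$, and let $L=\fg\cap M_2(\Z_p)$. We write each matrix as $g=t(g)+g^\circ$, with $t(g)=\frac12\tr g$ and $g^\circ\in\fg$. For $X,Y\in\fg$ we put $\nu(X)=-\det X$ and $B(X,Y)=\frac12\tr(XY)$, so that
\[ X^2=\nu(X)\quad\text{and}\quad XY=B(X,Y)+\tfrac12[X,Y]. \]
If $\det g=1$, then $t(g)^2=1+\nu(g^\circ)$ and $g^{-1}=t(g)-g^\circ$.

Let $\bp=p^2$ if $p\leq3$, and $\bp=p$ otherwise. Squaring is a bijection from $1+\bp\Z_p$ to $1+2\bp\Z_p$. Therefore a matrix $g$ of determinant $1$ with $t(g)\in1+\bp\Z_p$ is determined by $g^\circ$, and satisfies $\nu(g^\circ)\in2\bp\Z_p$.

\begin{definition}
An open subgroup $Q\subseteq\SL(2,\Z_p)$ is \emph{narrow} if $t(g)\in1+\bp\Z_p$ for all $g\in Q$. We then write $Q^\circ=\{g^\circ:g\in Q\}$, and we let $\Lambda(Q)\subseteq L$ be the $\Z_p$-span of $Q^\circ$.
\end{definition}

For example, the principal congruence subgroup $\Gamma(p^2)$ is narrow, and $\Gamma(p^2)^\circ=p^2L$. If $p\geq5$, then every open pro-$p$ subgroup is narrow.

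\begin{proposition}\label{prop-lattice}
Let $Q$ be narrow, and let $\Lambda=\Lambda(Q)$. Then:
\begin{enumerate}
\item $[\Lambda,\Lambda]\subseteq\Lambda$,
\item $2\Lambda\subseteq Q^\circ\subseteq\Lambda$, and
\item $[\SL(2,\Z_p):Q]\asymp[L:\Lambda]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) follows from $[g^\circ,h^\circ]=(gh)^\circ-(hg)^\circ$.

For (2), let $g,h\in Q$ with $Y=h^\circ\neq0$. It suffices to prove that
\begin{equation}\label{eq-line}
g^\circ+2\Z_pY\subseteq Q^\circ,
\end{equation}
since every element of $2\Lambda$ can then be reached from $0$ in finitely many steps.

For $a\in\Z$, write $h^a=t_a+u_aY$ with $t_a\in1+\bp\Z_p$ and $u_a\in\Z_p$. For $a\geq1$ we have
\[ u_a=\sum_{i\text{ odd}}\binom{a}{i}t_1^{a-i}\nu(Y)^{(i-1)/2}. \]
Since $\nu(Y)\in2\bp\Z_p$, this gives $u_a\equiv a\bmod p$ and $v(u_p)=1$. Applying these two facts to the powers of $h$, we find that $v(u_a)=v(a)$ for all $a$.

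The identity $t_b^2-1=u_b^2\nu(Y)$ shows that $t_b\equiv1\bmod pu_b$. Thus
\[ u_{a+b}-u_a=t_au_b+(t_b-1)u_a\equiv u_b\bmod pu_b. \]
Next, for $g_1\in Q$ we have $t(h^bg_1)=t_bt(g_1)+u_bB(Y,g_1^\circ)$. The case $b=1$ shows that $B(Y,g_1^\circ)\in p\Z_p$, and so $t(h^bg_1)\equiv t(g_1)\bmod pu_b$. It follows that the function $f(a)=u_at(h^ag)$ satisfies
\[ f(a+b)-f(a)\equiv u_b\bmod pu_b. \]
In particular, $v(f(a+b)-f(a))=v(b)$. Hence $f$ induces a permutation of $\Z/p^r\Z$ for every $r$, and $f(\Z)$ is dense in $\Z_p$.

Finally, the Cayley--Hamilton theorem for $h^ag$ gives $h^agh^a=2t(h^ag)h^a-g^{-1}$. Therefore
\[ (h^agh^a)^\circ=g^\circ+2f(a)Y. \]
Since $Q^\circ$ is compact, this proves \eqref{eq-line}.

For (3), note that multiplication by an element of $\SL(2,\Q_p)$ preserves the determinant and the additive Haar measure on $M_2(\Q_p)$. So, in the coordinates $g=t+X$ on the quadric $t^2-\nu(X)=1$, the measure $dX/|t|_p$ is a Haar measure. On a narrow subgroup the map $g\mapsto g^\circ$ is injective and $|t|_p=1$. We give $L$ volume $1$ and compare $Q$ with $\Gamma(p^2)$, which has index $p^6(1-p^{-2})$. This yields
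\[ [\SL(2,\Z_p):Q]=(1-p^{-2})/\operatorname{vol}(Q^\circ), \]
and (3) follows from (2).
\end{proof}

The next lemma will give lower bounds for commutator subgroups.

\begin{lemma}\label{lem-normal}
Let $Q$ be narrow, and let $N$ be an open normal subgroup of $Q$. If $x,y\in Q$ have the same trace and $yx^{-1}\in N$, then $16(y-x)\in\Lambda(N)$.
\end{lemma}

\begin{proof}
Let $t=t(x)$, let $Z=y-x\in\fg$, and let $D$ be the operator $V\mapsto\frac12[x^\circ,V]$ on $\fg$. From $yx^{-1}=1+Z(t-x^\circ)$ we obtain
\[ (t+D)Z=(yx^{-1})^\circ\in\Lambda(N). \]
The lattice $\Lambda(N)$ is stable under conjugation by $x^{\pm1}$, and $xVx^{-1}-x^{-1}Vx=4tDV$. Hence it is stable under $4D$. The characteristic polynomial of $D$ gives $D^3=\nu(x^\circ)D=(t^2-1)D$, and therefore
\[ (t^{-1}-D+t^{-1}D^2)(t+D)=1. \]
The operator $16(t^{-1}-D+t^{-1}D^2)$ preserves $\Lambda(N)$, so $16Z\in\Lambda(N)$.
\end{proof}

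We also need to pass from a vector of the lattice to a piece of a Cartan subgroup.

\begin{lemma}\label{lem-torus}
Let $Q$ be narrow, let $Y\in2\Lambda(Q)$ with $\nu(Y)\neq0$, and let $R=\Q_p[Y]\cap M_2(\Z_p)$. Then $\Z_p[Y]^\times\subseteq\Z_p^\times Q$, and
\[ w(R)\,[R^\times:\Z_p[Y]^\times]\leq2\,|4\nu(Y)|_p^{-1/2}. \]
\end{lemma}

\begin{proof}
By Proposition \ref{prop-lattice} we have $\Z_pY\subseteq Q^\circ$, so $\nu(Y)\in2\bp\Z_p$. Thus every unit of $\Z_p[Y]$ is a scalar multiple of some $1+bY$ with $b\in\Z_p$. The determinant of $1+bY$ equals $c^2$ for some $c\in1+\bp\Z_p$. The matrix $c^{-1}(1+bY)$ has determinant $1$, half-trace in $1+\bp\Z_p$, and traceless part in $Q^\circ$. Hence it lies in $Q$.

Now write $\Z_p[Y]=\Z_p+p^jR$. Comparing discriminants gives $w(R)p^j=|4\nu(Y)|_p^{-1/2}$. The index of the unit groups is $|(R/p^jR)^\times|/|(\Z/p^j\Z)^\times|\leq2p^j$.
\end{proof}

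\section{Finding a Cartan Subgroup at One Prime}\label{sec-local}

Let $P$ be an open subgroup of $\GL(2,\Z_p)$ that contains the scalars, and let $S=P\cap\SL(2,\Z_p)$. The group $P'$ is open in $S$. For a Cartan algebra $R$, we define
\[ m=[\SL(2,\Z_p):S],\qquad \delta=[S:P']\cdot|P'|_{p'},\qquad \tau=w(R)\,[R^\times:R^\times\cap P]. \]
The number $\tau$ is the contribution of $p$ to the degree of a CM point, including its contribution to the class number. We will see in Lemma \ref{lem-entanglement} that $\delta$ bounds the contribution of $p$ to the entanglement.

\begin{theorem}\label{thm-local}
Suppose that $p\leq5$, or that $P$ does not contain $\SL(2,\Z_p)$. Then there is a Cartan algebra $R$ such that
\begin{enumerate}
\item $p\tau\ll m$,
\item $\tau^3\delta\ll m^2$, and
\item $\tau^2\delta\ll m$, provided that $\det P\not\subseteq(\Z_p^\times)^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
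If $p\leq5$, let $Q=S\cap\Gamma(p^2)$. If $p\geq7$, then Lemma \ref{lem-groups} shows that the reduction of $P$ has order prime to $p$ or lies in a Borel subgroup. In this case the elements of $S$ that are unipotent modulo $p$ form a subgroup, which we take as $Q$. For every $p$, the group $Q$ is a narrow pro-$p$ group and is normal in $P$.

Put $N=P'\cap Q$ and $\Lambda=\Lambda(Q)$, and let
\[ s=[S:Q],\qquad \lambda=[L:\Lambda],\qquad \mu=[L:\Lambda(N)]. \]
Since $N$ is pro-$p$, the integer $|P'|_{p'}$ divides $[P':N]$. Thus $\delta\leq[S:N]$, and Proposition \ref{prop-lattice}(3) gives
\begin{equation}\label{eq-invariants}
m\asymp\lambda/s\quad\text{and}\quad\delta\ll s\mu/\lambda.
\end{equation}
Let $s_0=|\SL(2,\Z/25\Z)|$. We distinguish two cases.

\medskip
\noindent\emph{Case 1: $s>s_0$, or $\det P$ contains a non-square.}
We first choose an element $\gamma\in P$ such that $\Delta=(\tr\gamma)^2-4\det\gamma$ divides $16$ in $\Z_p$.

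If $s>s_0$, then $p\geq7$. By Lemma \ref{lem-groups}(2), the reduction of $S$ either has order $s$ and a cyclic or dihedral projective image, or lies in a Borel subgroup and is cyclic of order $s$ modulo its unipotent subgroup. In both situations we can choose $\gamma\in S$ whose image in $\PGL(2,\F_p)$ has order at least $s/4$ and prime to $p$. Its eigenvalues modulo $p$ are distinct, so $\Delta$ is a unit.

If $s\leq s_0$, we choose $\gamma\in P$ with non-square determinant. Then $\Delta$ divides $16$. Indeed, otherwise $\det\gamma$ would be congruent to $(\tr\gamma/2)^2$ modulo $p$ (modulo $8$ if $p=2$), and would be a square.

Let $\ft=\Q_p\gamma^\circ$, and let $\fn$ be its orthogonal complement in $\fg$ with respect to $B$. For a lattice $A\subseteq\fg$, we denote its projections to $\ft$ and $\fn$ by $A_\ft$ and $A_\fn$. The operator
\[ 2-\Ad\gamma-\Ad\gamma^{-1} \]
vanishes on $\ft$ and is multiplication by $-\Delta/\det\gamma$ on $\fn$. Hence $16(A_\ft\oplus A_\fn)\subseteq A\subseteq A_\ft\oplus A_\fn$ whenever $A$ is stable under $\Ad\gamma^{\pm1}$. This applies to $L$ and to $\Lambda$. Therefore
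\[ \lambda\asymp ab,\qquad\text{where } a=[L_\ft:\Lambda_\ft]\text{ and } b=[L_\fn:\Lambda_\fn]. \]

We now bound $\mu$. For $x\in Q$, Lemma \ref{lem-normal} applies with $y=\gamma^{\pm1}x\gamma^{\mp1}$. So $16(\Ad\gamma^{\pm1}-1)\Lambda\subseteq\Lambda(N)$, and it follows that $2^8\Lambda_\fn\subseteq\Lambda(N)$. We have $[\ft,\fn]\subseteq\fn$, $[\fn,\fn]\subseteq\ft$, and $2L\subseteq[L,L]$. Projecting the last inclusion to $\ft$ gives $2L_\ft\subseteq[L_\fn,L_\fn]$. Since the bracket is alternating and $\fn$ is a plane,
\[ [\Lambda_\fn,\Lambda_\fn]=b\,[L_\fn,L_\fn]\supseteq2bL_\ft. \]
By Proposition \ref{prop-lattice}(1), the lattice $\Lambda(N)$ is closed under brackets, so it contains $2^{17}bL_\ft\oplus2^8\Lambda_\fn$. Thus
\begin{equation}\label{eq-mu}
\mu\ll b^2.
\end{equation}

Next we bound $\tau$ for $R=\Q_p[\gamma]\cap M_2(\Z_p)$. We have $2\gamma^\circ\in L_\ft$ and $\Lambda_\ft=aL_\ft$, so $Y=64a\gamma^\circ$ lies in $2\Lambda$. As $\nu(Y)=(32a)^2\Delta$, Lemma \ref{lem-torus} gives
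\[ \Z_p[Y]^\times\subseteq P\quad\text{and}\quad w(R)\,[R^\times:\Z_p[Y]^\times]\ll a. \]
Suppose that $s>s_0$. Then $32^2\Delta$ is a unit and $p\mid\nu(Y)$, so $p\mid a$ and the elements of $\Z_p[Y]^\times$ are scalar modulo $p$. Because $\gamma\in R^\times\cap P$, the group $\Z_p[Y]^\times$ has index at least $s/4$ in $R^\times\cap P$. Hence, whether or not $s>s_0$,
\begin{equation}\label{eq-tau}
\tau\ll a/s.
\end{equation}

Combining \eqref{eq-invariants}, \eqref{eq-mu}, and \eqref{eq-tau}, we obtain
\[ \tau^2\delta\ll\frac{a^2}{s^2}\cdot\frac{sb^2}{ab}=\frac{ab}{s}\asymp m. \]
This is (3). We also have $b\tau\ll m$, so (2) follows, and (1) follows when $p\leq5$. If $p\geq7$, then $L=L_\ft\oplus L_\fn$ is an orthogonal decomposition of a unimodular lattice, so $\nu$ takes a unit value on $L_\fn$. It takes no unit value on $\Lambda_\fn\subseteq\Lambda=Q^\circ$. Thus $b\geq p$, which gives (1).

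\medskip
\noindent\emph{Case 2: $s\leq s_0$ and $\det P\subseteq(\Z_p^\times)^2$.}
Here $m\asymp\lambda$, and we need only prove (1) and (2). For $g,h\in Q$, Lemma \ref{lem-normal} applies with $x=hg$ and $y=gh$, and it shows that $16[\Lambda,\Lambda]\subseteq\Lambda(N)$. The bracket induces an isomorphism $\bigwedge^2\fg\to\fg$ that sends $\bigwedge^2L$ onto $[L,L]\supseteq2L$. Moreover, $\bigwedge^2\Lambda$ has index $\lambda^2$ in $\bigwedge^2L$. Hence $\mu\ll\lambda^2$, and so $\delta\ll\lambda$.

The Gram determinant of $B$ on a basis of $2\Lambda$ has $p$-adic absolute value $\asymp\lambda^{-2}$. So some entry of this $3\times3$ Gram matrix has absolute value $\gg\lambda^{-2/3}$. By polarization, there is a $Y\in2\Lambda$ with $|\nu(Y)|_p\gg\lambda^{-2/3}$. For $R=\Q_p[Y]\cap M_2(\Z_p)$, Lemma \ref{lem-torus} gives $\tau\ll\lambda^{1/3}$. Therefore $\tau^3\delta\ll\lambda^2\asymp m^2$, which is (2). Finally, $Q$ is pro-$p$, so $\lambda\gg[\SL(2,\Z_p):Q]\geq p^2-1$. Thus $p\tau\ll\lambda^{5/6}\ll m$, which is (1).
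\end{proof}

\section{Finding an Adelic Cartan Subgroup}\label{sec-adelic}

Let $H\subseteq\GL(2,\Zh)$ be open, with projections $H_p\subseteq\GL(2,\Z_p)$. In this section and the next we write $n=n_H$, $U=\det H$, and $\theta=\theta(U)$. We also put
\[ \Sigma=\{2,3,5\}\cup\{p:\SL(2,\Z_p)\not\subseteq H_p\}\quad\text{and}\quad M=\prod_{p\in\Sigma}p. \]
Let $P_p=\Z_p^\times H_p$, and let $S_p$, $m_p$, and $\delta_p$ be attached to $P_p$ as in Section \ref{sec-local}. We have $P_p'=H_p'$. By Lemma \ref{lem-groups}(1), it follows that $P_p$ satisfies the hypothesis of Theorem \ref{thm-local} for every $p\in\Sigma$. We measure the entanglement of $H$ by the index
\[ e=\Bigl[\prod_pS_p:H\cap\SL(2,\Zh)\Bigr],\qquad\text{so that}\quad n=e\prod_{p\in\Sigma}m_p. \]
We bound $e$ by passing to the commutator subgroup, a device that is also used for non-CM images in \cite{zywina}.

\begin{lemma}\label{lem-entanglement}
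We have $e\leq\prod_{p\in\Sigma}\delta_p$.
\end{lemma}

\begin{proof}
The group $H'$ lies in $H\cap\SL(2,\Zh)$, and it projects onto $P_p'$ for every $p$.

Let $p\notin\Sigma$, so that $P_p'=\SL(2,\Z_p)$, and let $W_p$ be the intersection of $H'$ with the $p$-th factor. Then $W_p$ is normal in $\SL(2,\Z_p)$. By Goursat's lemma, $\SL(2,\Z_p)/W_p$ is a quotient of a closed subgroup of $\prod_{\ell\neq p}\GL(2,\Z_\ell)$. By Lemma \ref{lem-groups}(3), the image of $W_p$ in $\PSL(2,\F_p)$ is therefore non-trivial. Hence $W_p$ maps onto $\SL(2,\F_p)$, and $W_p=\SL(2,\Z_p)$ by Lemma \ref{lem-groups}(1).

It follows that $H'=W\times\prod_{p\notin\Sigma}\SL(2,\Z_p)$, where $W$ is a closed subgroup of $C=\prod_{p\in\Sigma}P_p'$ that maps onto each factor. For any prime $\ell$, let $C^{(\ell)}$ be the product of the factors $P_p'$ with $p\in\Sigma$ and $p\neq\ell$. Then $C=WC^{(\ell)}$, so $[C:W]$ divides the supernatural order of $C^{(\ell)}$. Taking $\ell$-parts for each $\ell$, we see that $[C:W]$ divides $\prod_{p\in\Sigma}|P_p'|_{p'}$. Therefore
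\[ e\leq[C:W]\prod_{p\in\Sigma}[S_p:P_p']\leq\prod_{p\in\Sigma}\delta_p.\qedhere \]
\end{proof}

We can now prove the group-theoretic form of our main result. It does not depend on (Z).

\begin{theorem}\label{thm-adelic}
There are Cartan algebras $R_p$, for $p\in\Sigma$, and a number $\Theta$ with the following properties. Put $w=\prod_{p\in\Sigma}w(R_p)$.
\begin{enumerate}
\item We have $w\leq\Theta\ll_\eps n^{\theta+\eps}$ and $M\Theta\ll_\eps n^{1+\eps}$.
\item For any choice of Cartan algebras $R_p$ at the primes $p\notin\Sigma$, the group $T=\prod_pR_p^\times$ satisfies
\[ w\,[T:T\cap H]\leq[F_H:\Q]\,\Theta. \]
\end{enumerate}
\end{theorem}

\begin{proof}
For $p\in\Sigma$, choose $R_p$ by Theorem \ref{thm-local}, and let $\tau_p$ be the corresponding value of $\tau$. Set $\Theta=e\prod_{p\in\Sigma}\tau_p$, so that $\Theta\geq w\geq1$. Let $c$ be an absolute constant that is valid in all three parts of Theorem \ref{thm-local}.

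Part (1) of that theorem gives $M\Theta\leq c^{|\Sigma|}n$. Since $c^{|\Sigma|}\ll_\eps M^\eps$, we deduce that $M\ll n^2$, then that $c^{|\Sigma|}\ll_\eps n^\eps$, and finally that $M\Theta\ll_\eps n^{1+\eps}$. By Lemma \ref{lem-entanglement} and Theorem \ref{thm-local}(2),
\[ \Theta^3\leq e^2\prod_{p\in\Sigma}\tau_p^3\delta_p\leq c^{|\Sigma|}e^2\prod_{p\in\Sigma}m_p^2=c^{|\Sigma|}n^2. \]
If $\theta=1/2$, then $\det P_p$ contains a non-square for every $p$, and Theorem \ref{thm-local}(3) gives
\[ \Theta^2\leq e\prod_{p\in\Sigma}\tau_p^2\delta_p\leq c^{|\Sigma|}n. \]
This proves (1).

For (2), consider the groups
\[ T_1=\{g\in T:\det g\in U\}\quad\text{and}\quad\widetilde H=\Bigl\{g\in\prod_pP_p:\det g\in U\Bigr\}. \]
We have $[T:T_1]\leq[\Zh^\times:U]=[F_H:\Q]$. If $p\notin\Sigma$, then $H_p$ consists of all matrices with determinant in $U_p$, so the $p$-component of every element of $T_1$ lies in $P_p$. Hence
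\[ [T_1:T_1\cap\widetilde H]\leq\prod_{p\in\Sigma}[R_p^\times:R_p^\times\cap P_p]=w^{-1}\prod_{p\in\Sigma}\tau_p. \]
Finally, $\widetilde H$ contains $H$, has the same determinant, and meets $\SL(2,\Zh)$ in $\prod_pS_p$. Thus $[\widetilde H:H]=e$, and so $[T_1\cap\widetilde H:T\cap H]\leq e$. Multiplying the three bounds gives (2).
\end{proof}

\section{Proof of the Main Results}\label{sec-proof}

We keep the algebras $R_p$ and the numbers $w$ and $\Theta$ of Theorem \ref{thm-adelic}. For $p\in\Sigma$, choose $c_p\in\Q_p^\times$ with $R_p\otimes\Q_p\cong\Q_p[z]/(z^2-c_p)$. Let $D$ be the product of the primes $p\in\Sigma$ for which $v(c_p)$ is odd.

\begin{definition}
A positive integer $x$ is \emph{admissible} if $\gcd(x,M)=1$ and $-Dx/c_p$ is a square in $\Q_p$ for every $p\in\Sigma$.
\end{definition}

Each $-D/c_p$ has even valuation, so the admissible integers are the positive integers in one coset of the squares modulo $4M$. Thus Lemma \ref{lem-coset} applies to them.

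\begin{proposition}\label{prop-curve}
Let $x$ be admissible. Then there are a number field $F$, an elliptic curve $E/F$ with CM by an order of $K=\Q(\sqrt{-Dx})$, and a basis of $T(E)$, such that $\rho_E(G_F)\subseteq H$ and
\[ [F:F_H]\ll_\eps\Theta\,x^{1/2}(nx)^\eps. \]
\end{proposition}

\begin{proof}
For $p\in\Sigma$ we have $K\otimes\Q_p\cong R_p\otimes\Q_p$. Let $\OO$ be the order of $K$ that is maximal outside $\Sigma$ and satisfies $\OO\otimes\Z_p\cong R_p$ for $p\in\Sigma$. Then $|\disc\OO|$ is $w^2$ times the square-free part of $x$. By Theorem \ref{thm-cm}(1), there is a curve $E$ with CM by $\OO$ over a field $F_0\supseteq K$ with $[F_0:\Q]\ll_\eps(w^2x)^{1/2+\eps}$.

For $p\in\Sigma$, the module $T_p(E)$ is free of rank one over $\OO\otimes\Z_p$, and $\Z_p^2$ is free of rank one over $R_p$. So we may choose a basis of $T_p(E)$ in which $\OO\otimes\Z_p$ acts as $R_p$. For $p\notin\Sigma$ we choose any basis, and we let $R_p$ be the Cartan algebra through which $\OO\otimes\Z_p$ acts. By Theorem \ref{thm-cm}(2), we have $\rho_E(G_{F_0})\subseteq T=\prod_pR_p^\times$.

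Let $F/F_0$ be the fixed field of $\rho_E^{-1}(H)$. Then $[F:F_0]\leq[T:T\cap H]$, and Theorem \ref{thm-adelic}(2) gives
\[ [F:F_H]\ll_\eps(w^2x)^{1/2+\eps}\,\Theta/w. \]
Since $w\leq\Theta\ll n$, the result follows.
\end{proof}

\begin{proof}[Proof of parts \textup{(1)} and \textup{(2)} of Theorems \ref{thm-main} and \ref{thm-general}]
By Lemma \ref{lem-coset}(1), there is an admissible $x\ll_\eps M^{1/4+\eps}$. We apply Proposition \ref{prop-curve} and Theorem \ref{thm-adelic}(1). After renaming $\eps$, we obtain
\[ \dCM(H)\ll_\eps n^\eps\,\Theta M^{1/8}=n^\eps\,\Theta^{7/8}(M\Theta)^{1/8}\ll_\eps n^{(7\theta+1)/8+2\eps}. \]
Given (Z), Lemma \ref{lem-coset}(2) provides an admissible $x\ll_\eps M^\eps$, and the same two results give $\dCM(H)\ll_\eps n^{\theta+\eps}$. This proves the upper bounds in Theorem \ref{thm-general}. If $\det H=\Zh^\times$, then $\theta=1/2$, and we obtain those in Theorem \ref{thm-main}.
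\end{proof}

\begin{remark}
There is always an admissible $x\leq4M$. Hence the exponent $\theta+\eps$ is valid without (Z) in any family of groups for which $M=n^{o(1)}$. For instance, it is valid for the subgroups of $\ell$-power level, for each fixed prime $\ell$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor-sporadic}]
The map from $X_H/F_H$ to the $j$-line has degree $n$ or $n/2$. The genus of $X_H$ is at most $1+n/12$, so we may assume that $n$ is large. Abramovich \cite{abramovich} proved that the gonality of $X_H$ over $\mathbb{C}$ is at least $7/800$ times the degree of this map. Frey \cite{frey} proved that a curve over a number field with infinitely many points of degree at most $d$ has gonality at most $2d$ over $\mathbb{C}$. Hence every point of $X_H/F_H$ of degree less than $7n/3200$ is sporadic.

We may assume $\eps<1/4$. Let $\eps'=\eps/100$ and $y=n^{2-2\theta-\eps/2}$. By Proposition \ref{prop-curve}, each admissible $x\leq y$ gives a point of $X_H$ with CM field $\Q(\sqrt{-Dx})$ and degree
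\[ \ll_\eps n^{\theta+\eps'}y^{1/2}(ny)^{\eps'}\leq n^{1-\eps/5}. \]
This point is sporadic when $n$ is large.

It remains to count the CM fields. We have $y\geq n^{1/2}$ and $M\ll_\eps n^{1+\eps'}$, so Lemma \ref{lem-coset}(1) gives $\gg_\eps yn^{-\eps'}$ admissible integers $x\leq y$. Let $r=\lceil n^{2\eps'}\rceil$. At most $y/r$ of these integers are divisible by a square greater than $r^2$. Among the others, each square-free part occurs at most $r$ times. Thus we obtain $\gg_\eps yn^{-3\eps'}$ distinct fields $\Q(\sqrt{-Dx})$, and this number exceeds $n^{2-2\theta-\eps}$ when $n$ is large.
\end{proof}

\section{Optimality of the Exponents}\label{sec-sharp}

We fix an open subgroup $U\subseteq\Zh^\times$, and we let $F_U$ be the corresponding abelian number field. Our first construction, which generalizes Example \ref{ex-1}, gives a lower bound for all elliptic curves.

\begin{proposition}\label{prop-half}
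Let $p\geq5$ be a prime, let $\ell>p$ be a prime that is unramified in $F_U$ and satisfies $\ell\equiv1\bmod(p-1)$, and let $\chi\colon\Zh^\times\to(\Z/\ell\Z)^\times\to\F_p^\times$ be surjective. Then the group
\[ H=\left\{g\in\GL(2,\Zh):\det g\in U,\ g\equiv\begin{pmatrix}\chi(\det g)&*\\0&*\end{pmatrix}\bmod p\right\} \]
satisfies $\det H=U$, $n_H=p^2-1$, and
\[ d(H)\geq\frac{p-1}{\gcd(12,p-1)}\geq\frac{n_H^{1/2}}{15}. \]
\end{proposition}

\begin{proof}
Diagonal matrices show that $\det H=U$. The elements of $H\cap\SL(2,\Zh)$ are those that are upper triangular and unipotent modulo $p$, so $n_H=p^2-1$.

Suppose that $\rho_E(G_F)\subseteq H$. Let $I$ be the inertia group of a place of $F$ above $\ell$, and let $e_\ell$ be the ramification index of that place over $\Q$. Since $\ell\geq5$ and $\ell\neq p$, the twelfth power of every element of $I$ acts unipotently on $E[p]$. This follows from \cite[\S5.6]{serre72} when $E$ has potentially good reduction, and from the theory of the Tate curve otherwise. Hence $\chi(\det\rho_E(I))$ has order at most $\gcd(12,p-1)$.

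On the other hand, $\det\rho_E$ is the cyclotomic character, and $\Q(\zeta_\ell)$ is totally ramified at $\ell$. So $\chi(\det\rho_E(I))$ has index at most $e_\ell$ in $\F_p^\times$. As $\ell$ is unramified in $F_U$, we conclude that
\[ [F:F_U]\geq e_\ell\geq\frac{p-1}{\gcd(12,p-1)}. \]
The last inequality of the statement holds because $(p-1)/(p+1)\geq2/3$.
\end{proof}

The second construction generalizes Example \ref{ex-2}. It is available precisely when $\theta(U)=2/3$.

\begin{proposition}\label{prop-twothirds}
Suppose that $U_p\subseteq(\Z_p^\times)^2$ for some prime $p$. Then, for every $r\geq3$, there is an open subgroup $H\subseteq\GL(2,\Zh)$ with $\det H=U$, $n_H\asymp p^{6r}$, and
\[ \dCM(H)\geq\frac{p^{4r}}{96\,[F_U:\Q]}. \]
\end{proposition}

\begin{proof}
For $g\in\GL(2,\Zh)$, write $\overline{g}$ for its image in $\PGL(2,\Z/p^{2r}\Z)$. The kernel $A$ of $\PGL(2,\Z/p^{2r}\Z)\to\PGL(2,\Z/p^r\Z)$ is isomorphic to $(\Z/p^r\Z)^3$. Choose distinct primes $\ell_1,\ell_2,\ell_3\equiv1\bmod p^r$ and a surjection
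\[ \alpha\colon\Zh^\times\to(\Z/\ell_1\ell_2\ell_3\Z)^\times\to A. \]
We define
\[ H=\{g\in\GL(2,\Zh):\det g\in U,\ \overline{g}=\alpha(\det g)\}. \]
Every element of $A$ lifts to a matrix congruent to $1$ modulo $p^r$, and the determinant of such a matrix is a square in $\Z_p^\times$. Multiplying by a scalar, we can give the lift any determinant in $U_p$. Thus $\det H=U$. The group $H\cap\SL(2,\Zh)$ consists of the matrices that are scalar modulo $p^{2r}$, so $n_H\asymp p^{6r}$.

Now let $E/F$ have CM by an order $\OO$ of $K$, and suppose that $\rho_E(G_F)\subseteq H$. Let $T\subseteq\GL(2,\Zh)$ be the image of $\widehat{\OO}^\times$. Theorem \ref{thm-cm}(2) gives
\[ [T:T\cap H]\leq[T:\rho_E(G_{FK})]\leq6[F:\Q]. \]
Let $T_0$ be the subgroup of elements of $T$ that are scalar modulo $p^r$. It contains $T\cap H$, and
\[ [T:T_0]=\frac{|(\OO/p^r\OO)^\times|}{|(\Z/p^r\Z)^\times|}\geq\frac{p^r}{2}. \]
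Since $A$ is abelian, $g\mapsto\overline{g}\,\alpha(\det g)^{-1}$ is a homomorphism $T_0\to A$, and its kernel contains $T\cap H$. Evaluating it on scalars shows that its image contains all the squares in $A$, so the image has order at least $p^{3r}/8$. Hence $[T:T\cap H]\geq p^{4r}/16$, and so $[F:\Q]\geq p^{4r}/96$.
\end{proof}

Proposition \ref{prop-half}, with $U=\Zh^\times$, proves part (3) of Theorem \ref{thm-main}. Since $\dCM(H)\geq d(H)$, it also proves the last assertion of Theorem \ref{thm-general} when $\theta(U)=1/2$. Proposition \ref{prop-twothirds} proves that assertion when $\theta(U)=2/3$. This completes the proofs of both theorems.

\end{document}
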